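\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fro}{\mathfrak{o}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
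\DeclareMathOperator{\dv}{div}

\title[Skew-torsion parallel spinors in arbitrary dimension]{Skew-torsion parallel spinors in arbitrary dimension: the Cauchy problem and compact rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension, which Riemannian metrics and spinors on a manifold $\Sigma$ develop into a globally hyperbolic Lorentzian manifold with a spinor parallel for a connection with skew torsion. A development exists precisely when a finite list of explicit tensors on $\Sigma$ vanishes, and the maximal one is then given in closed form. For real spinors in four dimensions this is a recent theorem of Shahbazi. In six dimensions a further obstruction appears, whereas for Majorana--Weyl spinors in ten dimensions there is none, so that every Riemannian spin nine-manifold occurs as a Cauchy hypersurface. We also solve the Cauchy problem for the supersymmetry conditions of Neveu-Schwarz supergravity in every dimension, and we prove that all its supersymmetric solutions with compact Cauchy hypersurface are open subsets of metric products $\R\times\Sigma$. They are Ricci-flat and flux-less if the dilaton is real-valued or the dimension is at most four. This follows from a splitting theorem for spacetimes with a causal, possibly null, Killing vector field, which assumes no geodesic completeness.
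\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Main results and goals}

A spinor $\varepsilon\neq 0$ on a Lorentzian spin manifold $(M,g)$ is \emph{skew-torsion parallel} if $\nabla^H\varepsilon=0$, where $\nabla^H$ is the metric connection whose torsion is a three-form $H$. Shahbazi \cite{Shahbazi} recently solved the Cauchy problem for such spinors when they are real and $M$ has dimension four. He showed that the constraints reduce to an exterior system for a coframe, and that there is one additional obstruction: the twist of the Dirac current must be constant. He then solved the supersymmetric Cauchy problem of four-dimensional Neveu-Schwarz supergravity and proved that its spatially compact supersymmetric solutions are flat and flux-less. His proofs encode the spinor in a global coframe, which is special to four dimensions, and he singles out dimension ten as the eventual goal. The purpose of this article is to remove the restrictions on the dimension and on the type of the spinor.

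An \emph{initial datum} on a spin manifold $\Sigma$ is a pair $(h,\psi)$, where $h$ is a Riemannian metric and $\psi$ is a Lorentzian spinor along $\Sigma$ with values in a single nonzero orbit of the spin group. Its Dirac current $V=N\nu+Y$, with $\nu$ the unit normal and $Y$ tangent to $\Sigma$, is causal. Set $F=\dd Y^\flat$. In Definition \ref{def:obstructions} we attach to $(h,\psi)$ tensors $\fro_0,\fro_1,\dots$ by a linear algebraic recursion. They involve at most two derivatives of the datum.

\begin{thm}\label{thm:A}
Let $(h,\psi)$ be an initial datum on a connected spin manifold $\Sigma$ of dimension $n\geq 2$. Put $d=n$ if $V$ is timelike and $d=n-1$ if $V$ is null. Then $(h,\psi)$ is induced on a Cauchy hypersurface by a skew-torsion parallel spinor if and only if $\fro_j=0$ for $0\leq j<d^2(d-1)$. In that case the metric and the spinor of every development are restrictions of
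\[
g=h+\dd s\odot Y^\flat+(|Y|^2-N^2)\,\dd s\otimes\dd s,\qquad \varepsilon=\exp\big(\tfrac s2F\big)\cdot\psi
\]
to an open subset of $\R\times\Sigma$. For Majorana--Weyl spinors and $n=9$, every metric $h$ and every nowhere vanishing $\psi$ admit a development.
\end{thm}

For real spinors and $n=3$, the conditions $\fro_0=0$ and $\fro_1=0$ are the constraints and the obstruction of \cite{Shahbazi}, and they imply the others. This is no longer true for $n=5$, by Example \ref{ep:six}.

Our second result concerns solutions $(g,H,\varphi)$ of the Neveu-Schwarz system \eqref{eq:NS}, where the closed one-form $\varphi$ is the curvature of the dilaton.

\begin{thm}\label{thm:B}
Let $(g,H,\varphi)$ be a Neveu-Schwarz solution of dimension at least three with a compact Cauchy hypersurface $\Sigma$ and a nonzero $\nabla^H$-parallel spinor. Then it is an open subset of a solution on $(\R\times\Sigma,-\dd t^2+q)$, where $H$ is pulled back from $\Sigma$ and $(q,H)$ is a steady gradient generalized Ricci soliton. If $\varphi$ is exact, or if the dimension is at most four, then $H=0$ and $q$ is Ricci-flat.
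\end{thm}

In every dimension greater than four there are supersymmetric solutions with $H\neq0$ and $\varphi$ not exact (Example \ref{ep:CHS}), so the last sentence is sharp. The theorem is stronger than the rigidity theorem of \cite{Shahbazi} even in four dimensions, since it does not use the dilatino equation.

The argument in \cite{Shahbazi} takes place on a foliation of $\Sigma$ by flat surfaces, which is not available in higher dimensions. We prove instead a splitting theorem (Theorem \ref{thm:splitting}) that involves no spinors: a spatially compact spacetime with a causal Killing vector field $V$ and nonnegative timelike Bakry--\'Emery Ricci curvature lies in a metric product. When $V$ is null its orbits may be achronal, and then the height of a spacelike hypersurface cannot be bounded by causality alone. We therefore solve a penalized mean curvature equation and estimate the second fundamental form of the solutions independently of their height. This produces a limit near one point, with a parallel unit normal, and parallel transport prevents the limit from becoming null elsewhere.

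\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|p{0.72\textwidth}|}
\hline
\textbf{Result}&\textbf{Description}\\ \hline
Theorem \ref{thm:cauchy}&All obstructions, uniqueness and the maximal development, in every dimension.\\ \hline
Corollary \ref{cor:ten}&The Majorana--Weyl problem in ten dimensions is unconstrained.\\ \hline
Theorem \ref{thm:splitting}&Splitting of spatially compact spacetimes with a causal Killing vector field.\\ \hline
Theorem \ref{thm:susy}&The Cauchy problem for the gravitino and dilatino equations, in every dimension.\\ \hline
Theorem \ref{thm:rigidity}&Structure of spatially compact supersymmetric Neveu-Schwarz solutions.\\ \hline
\end{tabular}
\end{table}

\subsection*{Relation to prior work}

For $H=0$ the Cauchy problem was solved in all dimensions in \cite{BLL,Lischewski,LL}. The metric in Theorem \ref{thm:A} is the Killing development of Beig and Chru\'sciel \cite{BC}. That it carries the solution, with the spinor rotating along the flow, is shown in four dimensions in \cite{Shahbazi}, where a similar construction of Hirsch and Zhang for imaginary Killing spinors is also discussed. Lemma \ref{lemma:algebra} adapts the Riemannian theory of \cite{FI,AF}. The dimension count behind Corollary \ref{cor:ten} is the one behind Ivanov's theorem on $\mathrm{Spin}(7)$-structures \cite{Ivanov}, and the local spacetime form of the ten-dimensional Killing spinor equations was obtained by Gran, Lohrmann and Papadopoulos \cite{GLP}. Our contribution here is the complete set of conditions on the initial hypersurface. The Cauchy problem for the second-order Neveu-Schwarz equations, which we do not use, is treated in \cite{Schiller}.

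For $\varphi=0$, the conclusion of Theorem \ref{thm:splitting} is classical if a compact Cauchy hypersurface of constant mean curvature is given \cite[Proposition 2.4]{Andersson}, and for timelike $V$ it follows from work of Galloway \cite{Galloway} and Bartnik \cite{Bartnik88}. For null $V$ the closest result, besides \cite{Shahbazi}, is due to Ammann, Gl\"ockle and Kr\"oncke \cite{AGK}. They assume that $V$ is parallel, that its orthogonal foliation has compact spatial leaves, and that the Ricci tensor is null and satisfies the dominant energy condition. Bartnik's splitting conjecture \cite{Bartnik88}, on whose current status see \cite{MO,Takahashi}, assumes timelike completeness, which we do not have. We borrow the gradient estimate of \cite{Bartnik84,Gerhardt}, the weighted mean curvature used in \cite{GW}, the Simons identity of \cite{CY}, and the vanishing penalization of \cite{LPV}. That compact steady solitons are gradient is Perelman's argument, extended to three-forms in \cite{OSW}.

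\medskip\noindent
Manifolds are connected and without boundary. Spacetimes are time-oriented, of dimension $n+1\geq3$ and signature $(-+\dots+)$, and Cauchy hypersurfaces are smooth and spacelike. We use $X\cdot X=g(X,X)$, the determinant norm on forms, and $a\odot b=a\otimes b+b\otimes a$. Vectors and one-forms are identified through the metric. A two-form $\omega$ is identified with the endomorphism given by $g(\omega X,Z)=\omega(X,Z)$, which acts on spinors as Clifford multiplication by $-\frac12\omega$. Thus
\[
\nabla^H_XZ=\nabla^g_XZ+\tfrac12(\iota_XH)Z,\qquad \nabla^H_X\varepsilon=\nabla^g_X\varepsilon-\tfrac14\,\iota_XH\cdot\varepsilon .
\]

\section{Skew-torsion parallel spinors and their Dirac currents}

In this section we collect the linear algebra of the equation $\nabla^H\varepsilon=0$, regarded as an equation for $H$, and we recall Killing developments.

\subsection{The obstruction space of a spinor}

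Let $(E,g)$ be a Lorentzian vector space with a future unit vector $e_0$, and let $S$ be an irreducible complex Clifford module. Real and chiral spinors are regarded as elements of $S$. Fix a positive Hermitian product $(\cdot,\cdot)$ for which $e_0$ is skew-Hermitian and the vectors in $e_0^\perp$ are Hermitian. The pairing $\cB(\psi,\chi)=(e_0\cdot\psi,\chi)$ is skew-Hermitian and $\mathrm{Spin}_0(E)$-invariant. With respect to $\cB$, vectors are skew-adjoint and three-forms are self-adjoint. Hence
\begin{equation}\label{eq:reality}
u(X):=\cB(X\cdot\psi,\psi)\in\R,\qquad \cB(C\cdot\psi,\psi)\in\mathrm{i}\R\qquad(X\in E,\ C\in\wedge^3E^*).
\end{equation}
The \emph{Dirac current} of $\psi\neq0$ is $V=u^\sharp$. We have $u(e_0)=-|\psi|^2$, and $e_0\cdot e$ is a Hermitian involution for every unit $e\perp e_0$. So $V$ is future causal, and it is null only if $V\cdot\psi=0$.

Let $W$ be the image of $V^\perp$ in $E/\R V$. It is Euclidean, of dimension $d=n$ if $V$ is timelike and $d=n-1$ if $V$ is null. Let $\wedge^p_V$ be the space of $p$-forms annihilated by $\iota_V$. The restriction $\wedge^p_V\to\wedge^pW^*$ is bijective in the timelike case. In the null case it is surjective with kernel $u\wedge\wedge_V^{p-1}$, and this kernel annihilates $\psi$. In both cases $\omega\cdot\psi$ is therefore defined for $\omega\in\wedge^pW^*$. Set
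\[
\frm_\psi=\wedge^2W^*\cdot\psi,\qquad \frk_\psi=\{\omega\in\wedge^2W^*:\omega\cdot\psi=0\},
\]
and define the real linear map
\[
\mu_\psi\colon\wedge^3W^*\to W^*\otimes\frm_\psi,\qquad \mu_\psi(C)(X)=\iota_XC\cdot\psi .
\]

\begin{definition}
The \emph{obstruction space} of $\psi$ is $\cO_\psi=(W^*\otimes\frm_\psi)/\im\mu_\psi$.
\end{definition}

\begin{lemma}\label{lemma:algebra}
Let $\psi\neq0$.
\begin{enumerate}
\item The map $\mu_\psi$ is injective. Hence $\dim\cO_\psi=d\dim\frm_\psi-\binom d3$.
\item The space of three-forms $C$ with $\iota_XC\cdot\psi=0$ for all $X\in E$ is zero if $V$ is timelike, and is $u\wedge\frk_\psi$ if $V$ is null.
\item A linear map $\beta\colon E/\R V\to\frm_\psi$ is of the form $X\mapsto\iota_XC\cdot\psi$ with $C\in\wedge^3_V$ if and only if $\beta|_W\in\im\mu_\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Realize $W$ as a spacelike subspace of $V^\perp$, with orthonormal basis $e_i$. For $C\in\wedge^3W^*$ we have, in the Clifford algebra,
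\[
3C=\sum_i e_i\cdot\iota_{e_i}C,\qquad C\cdot C-\sum_i\iota_{e_i}C\cdot\iota_{e_i}C=2|C|^2 .
\]
For the second identity, note that both terms on the left have components only in degrees zero and four. Those of degree zero are $-|C|^2$ and $-3|C|^2$. Those of degree four come from pairs of monomials with exactly one common index, and they agree. If $\mu_\psi(C)=0$, the first identity gives $C\cdot\psi=0$ and the second then gives $C=0$. This proves (1).

A two-form annihilating $\psi$ annihilates $V$, by equivariance. So a form $C$ as in (2) lies in $\wedge^3_V$, and $C|_W=0$ by (1). In the timelike case $C=0$. In the null case $C=u\wedge\omega$ with $\omega\in\wedge^2_V$, and (2) follows from
\begin{equation}\label{eq:uomega}
\iota_X(u\wedge\omega)\cdot\psi=u(X)\,\omega\cdot\psi .
\end{equation}
In (3) only sufficiency in the null case needs proof. Subtracting the map defined by a suitable element of $\wedge^3_V$, we may assume $\beta|_W=0$. Then $\beta=u\otimes(\omega\cdot\psi)$ for some $\omega\in\wedge^2_V$, and \eqref{eq:uomega} applies.
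\end{proof}

\subsection{Killing developments}

If $\nabla^H\varepsilon=0$ and $\varepsilon\neq 0$, then $\varepsilon$ takes values in a single orbit of $\mathrm{Spin}_0$ and its current satisfies $\nabla^HV=0$. Splitting $\nabla^gu$ into its symmetric and skew parts, we see that for any vector field $V=u^\sharp$
\begin{equation}\label{eq:killing}
\nabla^HV=0\quad\Longleftrightarrow\quad \cL_Vg=0\ \text{ and }\ \iota_VH=\dd u .
\end{equation}
Given a Riemannian manifold $(\Sigma,h)$, a function $N>0$ and a vector field $Y$ with $|Y|\leq N$, their \emph{Killing development} is $\hM=\R\times\Sigma$ with the Lorentzian metric
\begin{equation}\label{eq:metric}
g=h+\dd s\odot Y^\flat+(|Y|^2-N^2)\,\dd s\otimes\dd s .
\end{equation}
The Killing field $V=\partial_s$ is causal and equals $N\nu+Y$ along $\Sigma=\{s=0\}$, where $\nu$ is the future unit normal. We write $\cD(\Sigma)\subset\hM$ for the domain of dependence of $\Sigma$.

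\begin{lemma}\label{lemma:development}
The set $\cD(\Sigma)$ is open and has $\Sigma$ as a Cauchy hypersurface. It equals $\hM$ if $N^{-2}h$ is complete. Let $M$ be a spacetime with Cauchy hypersurface $(\Sigma,h)$ and a nowhere vanishing causal Killing field equal to $N\nu+Y$ along $\Sigma$. Then the flow of this field identifies $M$ isometrically with an open subset of $\cD(\Sigma)$ that meets each line $\R\times\{x\}$ in an interval.
\end{lemma}

\begin{proof}
Since $\dd s$ is timelike, $\Sigma$ is a closed acausal hypersurface, and the first claim is standard \cite[Chapter 14]{ONeill}. A causal curve $s\mapsto(s,x(s))$ satisfies $|\dot x+Y|\leq N$, hence $|\dot x|\leq2N$, which gives the second claim. Each maximal orbit of the Killing field in $M$ is an inextendible causal curve, so it meets $\Sigma$ exactly once, and transversally. The flow from $\Sigma$ is therefore a diffeomorphism onto $M$. It pulls back the metric to \eqref{eq:metric}, since both are independent of $s$ and agree at $s=0$. Finally, an inextendible causal curve of $\hM$ through a point of $M$ contains an inextendible causal curve of $M$, and so it meets $\Sigma$.
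\end{proof}

\section{The Cauchy problem in arbitrary dimension}

In this section we define the obstructions, prove Theorem \ref{thm:A}, and examine dimensions four, six and ten.

\subsection{Initial data and obstructions}

Let $(\Sigma,h)$ be a Riemannian spin $n$-manifold. Let $S$ be the spinor bundle of the Lorentzian vector bundle $E=\R\nu\oplus T\Sigma$.

\begin{definition}
An \emph{initial datum} is a pair $(h,\psi)$, where $\psi\in\Gamma(S)$ takes values in a single nonzero orbit of $\mathrm{Spin}_0(n,1)$. A \emph{development} is a Lorentzian spin manifold $(M,g)$ with Cauchy hypersurface $(\Sigma,h)$, together with a three-form $H$ and a spinor $\varepsilon$ such that $\nabla^H\varepsilon=0$ and $\varepsilon|_\Sigma=\psi$.
\end{definition}

The condition on the orbit is clearly necessary for a development to exist. It implies that the current $V=N\nu+Y$ of $\psi$ has constant norm. Consider the Killing development \eqref{eq:metric}. We use translations in $s$ to identify its tangent and spinor bundles with the pull-backs of $E$ and $S$. The two-form $F=\dd u=\dd Y^\flat$ is independent of $s$ and satisfies $\iota_VF=0$. It thus induces a skew endomorphism of $W$, again denoted $F$. Define
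\[
D:=\nabla^{\dd s\wedge F}.
\]
This connection is translation invariant, and $DV=0$ by \eqref{eq:killing}. For every $H$ with $\iota_VH=F$, and in particular for $D$, we have
\begin{equation}\label{eq:alongV}
\nabla^H_V=\partial_s+F\ \text{ on vectors},\qquad \nabla^H_V=\partial_s-\tfrac12F\cdot\ \text{ on spinors}.
\end{equation}
Indeed, if $[V,X]=0$ then $\nabla^g_VX=\nabla^g_XV=\frac12FX$, and the torsion contributes another $\frac12FX$. It follows that $D_VF=0$. Moreover $D_XF\in\wedge^2_V$ for all $X$, because $DV=0$.

If a spinor field $\chi$ has current $V$ and takes values in one orbit, then
\begin{equation}\label{eq:tangent}
D_X\chi\in\frm_\chi .
\end{equation}
Indeed, $D_X\chi$ is tangent to the orbit, so $D_X\chi=-\frac12\omega\cdot\chi$ for some two-form $\omega$, and then $\omega V=D_XV=0$.

We regard $W$ as a subbundle of $E/\R V\simeq T\Sigma$. It is $T\Sigma$ in the timelike case and $Y^\perp$ in the null case.

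\begin{definition}\label{def:obstructions}
Define sections $\beta_j$ of $W^*\otimes\frm_\psi$ and $P_j$ of $W^*\otimes\wedge^2W^*$ over $\Sigma$ by
\begin{align*}
\beta_0(X)&=D_X\psi,& \beta_{j+1}(X)&=\tfrac12P_j(X)\cdot\psi-\beta_j(FX),\\
P_0(X)&=(D_XF)|_W,& P_{j+1}(X)&=[F,P_j(X)]-P_j(FX),
\end{align*}
where the bracket is the commutator of endomorphisms of $W$. The \emph{$j$-th obstruction} of $(h,\psi)$ is the class $\fro_j=[\beta_j]\in\Gamma(\cO_\psi)$.
\end{definition}

\subsection{Existence and uniqueness of the development}

\begin{thm}\label{thm:cauchy}
An initial datum $(h,\psi)$ admits a development if and only if $\fro_j=0$ for $0\leq j<d^2(d-1)$. In that case:
\begin{enumerate}
\item The spinor
\begin{equation}\label{eq:spinor}
\varepsilon=\exp\big(\tfrac s2F\big)\cdot\psi,
\end{equation}
where the exponential is taken in the Clifford algebra, is skew-torsion parallel on all of $\hM$. Its restriction to $\cD(\Sigma)$ is a development.
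\item Every development embeds into $\cD(\Sigma)$ by a map that fixes $\Sigma$ and preserves the metric and the spinor.
\item The torsion is unique if $V$ is timelike. If $V$ is null, it is unique up to the addition of an arbitrary section of $u\wedge\frk_\varepsilon$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the metric and the spinor.} By \eqref{eq:killing} and Lemma \ref{lemma:development}, every development is an open subset of $\cD(\Sigma)$, and its torsion satisfies $\iota_VH=F$. By \eqref{eq:alongV}, the equation $\nabla^H_V\varepsilon=0$ reads $\partial_s\varepsilon=\frac12F\cdot\varepsilon$, whose solution is \eqref{eq:spinor}. This proves (2), and (3) follows from Lemma \ref{lemma:algebra}(2).

\medskip\noindent
\emph{Step 2: the equation for the torsion.} Now let $(h,\psi)$ be any initial datum and define $\varepsilon$ by \eqref{eq:spinor}. The element $a_s=\exp(\frac s2F)$ of $\mathrm{Spin}_0(E)$ acts on vectors as $e^{-sF}$, which fixes $V$. So $\varepsilon$ takes values in one orbit, its current is $V$, and $D_V\varepsilon=0$. By \eqref{eq:tangent}, $D\varepsilon$ is a map $E/\R V\to\frm_\varepsilon$. A torsion for which $\varepsilon$ is parallel must have the form $H=\dd s\wedge F+C$ with $C\in\wedge^3_V$, and the equation $\nabla^H\varepsilon=0$ becomes
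\[
\tfrac14\,\iota_XC\cdot\varepsilon=D_X\varepsilon\qquad\text{for all }X .
\]
By Lemma \ref{lemma:algebra}(3), this can be solved at a point if and only if at that point
\begin{equation}\label{eq:criterion}
D\varepsilon|_W\in\im\mu_\varepsilon .
\end{equation}
The left-hand side of the equation for $C$ is a bundle map of constant rank, since $\varepsilon$ stays in one orbit. Hence a smooth solution exists on any open set where \eqref{eq:criterion} holds.

\medskip\noindent
\emph{Step 3: reduction to $\Sigma$.} Fix $x\in\Sigma$. For $X\in W_x$ set
\[
\beta(s)(X)=a_s^{-1}\cdot\big(D_{e^{-sF}X}\,\varepsilon\big)(s,x),\qquad P(s)(X)=e^{sF}\,P_0(e^{-sF}X)\,e^{-sF}.
\]
Thus $\beta(s)\in W^*\otimes\frm_\psi$ is the transform of $D\varepsilon|_W$ by $a_s^{-1}$. By equivariance, \eqref{eq:criterion} holds at $(s,x)$ if and only if $\beta(s)\in\im\mu_\psi$. Since $D$ is translation invariant, for $X$ independent of $s$ we have
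\[
\partial_s(D_X\varepsilon)=\tfrac12D_X(F\cdot\varepsilon)=\tfrac12(D_XF)\cdot\varepsilon+\tfrac12F\cdot D_X\varepsilon .
\]
The last term is cancelled by the derivative of $a_s^{-1}$. As $a_s^{-1}\cdot\omega\cdot a_s$ is the two-form $e^{sF}\omega e^{-sF}$, we obtain
\[
\beta'(s)(X)=\tfrac12P(s)(X)\cdot\psi-\beta(s)(FX),\qquad P'(s)(X)=[F,P(s)(X)]-P(s)(FX).
\]
This is a linear system with constant coefficients and initial value $(\beta_0,P_0)$. Therefore
\[
\beta(s)=\sum_{j\geq0}\frac{s^j}{j!}\,\beta_j(x).
\]
The system is posed on $W^*\otimes(\frm_\psi\oplus\wedge^2W^*)$, whose dimension is at most $m=2d\binom d2=d^2(d-1)$. By the Cayley--Hamilton theorem, every $\beta_j(x)$ is a linear combination of those with $j<m$.

If a development exists, then $\beta(s)\in\im\mu_\psi$ for all small $s$, and so every $\fro_j(x)$ vanishes. Conversely, if $\fro_j=0$ for $j<m$, then \eqref{eq:criterion} holds on all of $\hM$. Step 2 and Lemma \ref{lemma:development} then give (1).
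\end{proof}

\begin{remark}
By \eqref{eq:metric} and \eqref{eq:spinor}, the metric and the spinor depend continuously on the datum in the $C^\infty_{\mathrm{loc}}$ topology, and $\varepsilon$ is real or chiral whenever $\psi$ is. No completeness assumption is needed for the maximality in (2). We do not claim that the number $d^2(d-1)$ is optimal.
\end{remark}

\subsection{Dimensions four, six and ten}

We first check that Theorem \ref{thm:cauchy} contains the characterization in \cite[Theorem 1.1 and Section 3.3]{Shahbazi}.

\begin{example}
Let $n=3$ and let $\psi$ be real. As explained in \cite{Shahbazi}, $V$ is null and the datum amounts to the function $N$ and an orthonormal frame $(e_u,e_l,e_n)$ with $Y=Ne_u$. Here $d=2$, so $\wedge^3W^*=0$ and $\frk_\psi=0$, and the torsion is unique. We have $F|_W=r\,e_l\wedge e_n$ with $r=-N\,h([e_l,e_n],e_u)$.

The condition $\fro_0=0$ says that $h(\nabla^h_Xe_l,e_n)=0$ for $X=e_l,e_n$. Equivalently, $[e_l,e_n]=-rN^{-1}e_u$. Since $P_0=\dd r|_W\otimes e_l\wedge e_n$, the condition $\fro_1=0$ then says that $e_l(r)=e_n(r)=0$. Applying $[e_l,e_n]$ to $r$ gives $r\,e_u(r)=0$, so this holds if and only if $r$ is constant. In that case all $P_j$ and $\beta_j$ vanish. These are the conditions of \cite{Shahbazi}, where $N$ is written $e^{-\mathfrak f}$.
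\end{example}

In higher dimensions the first two conditions do not suffice.

\begin{example}\label{ep:six}
Let $\Sigma=\R\times\R^4$, with coordinates $(z,x)$ and metric
\[
h=\big(\dd z+\tfrac12|x|^2\dd x^1\big)^2+|\dd x|^2 .
\]
Let $X_1,\dots,X_4$ be the lifts of the coordinate fields of $\R^4$ that are orthogonal to $\partial_z$. Let $\psi$ be a unit spinor that is constant in the frame $(\nu,\partial_z,X_i)$ and is annihilated by $\nu+\partial_z$ and by the anti-self-dual two-forms of $\R^4$. Then $V=\nu+\partial_z$, $W\simeq\R^4$ and $F=x\wedge\theta$, where $\theta=\dd x^1$. The image of $\mu_\psi$ consists of the maps $X\mapsto(X\wedge\theta')\cdot\psi$ with $\theta'\in W$. A nonzero decomposable two-form on $W$ is invertible in the Clifford algebra, so all nonzero elements of $\im\mu_\psi$ have rank three.

The brackets $[X_i,X_j]$ are multiples of $\partial_z$, so $g(D_{X_i}X_j,X_k)=0$ by the Koszul formula. Hence $\beta_0=0$, $P_0(X)=X\wedge\theta$ and $P_1(X)=X\wedge F\theta$. It follows that
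\[
\beta_1(X)=\tfrac12(X\wedge\theta)\cdot\psi,\qquad \beta_2(X)=\tfrac12(X\wedge F\theta)\cdot\psi-\tfrac12(FX\wedge\theta)\cdot\psi .
\]
Where $F\neq0$, its image is a plane containing $\theta$, so the last term has rank one as a function of $X$. Thus $\fro_0=\fro_1=0$ but $\fro_2\neq0$, and there is no development.
\end{example}

In the dimension of supergravity the situation is the opposite. The following corollary completes the proof of Theorem \ref{thm:A}.

\begin{cor}\label{cor:ten}
Let $n=9$. Every pair consisting of a metric $h$ and a nowhere vanishing Majorana--Weyl spinor $\psi$ is an initial datum and admits a development. In particular, every Riemannian spin nine-manifold is isometric to a Cauchy hypersurface of a Lorentzian ten-manifold with a skew-torsion parallel Majorana--Weyl spinor.
\end{cor}

\begin{proof}
Majorana--Weyl spinors form a real space of dimension $16$, on whose unit sphere $\mathrm{Spin}(9)$ acts transitively. Those annihilated by the null vector $e_0+e_1$ form an eigenspace of $e_0\cdot e_1$ of dimension $8$. They have null current and are rescaled by the boosts in the plane of $e_0,e_1$. Hence all nonzero Majorana--Weyl spinors lie in one orbit, and $d=8$. The space $\frm_\psi$ consists of Majorana--Weyl spinors annihilated by $V$ and orthogonal to $\psi$, so $\dim\frm_\psi\leq7$. By Lemma \ref{lemma:algebra}(1), $\dim\cO_\psi\leq 8\cdot7-56=0$, and Theorem \ref{thm:cauchy} applies. Finally, a real vector bundle of rank $16$ over a nine-manifold has a nowhere vanishing section.
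\end{proof}

\section{Spatially compact spacetimes with a causal Killing vector field}

In this section we prove the splitting theorem on which compact rigidity rests. For a one-form $\varphi$ and a vector $Z$, write
\[
\Ric_\varphi(Z,Z)=\Ric^g(Z,Z)+(\nabla^g_Z\varphi)(Z).
\]

\subsection{A penalized mean curvature equation}

Let $\hM$ be a Killing development \eqref{eq:metric} with $\Sigma$ compact, and let $\varphi$ be a translation invariant one-form on it. The norm of $V=\partial_s$ need not be constant. In this section $T$ denotes the future unit normal of the slices $\{s=\mathrm{const}\}$ and $N_0=-g(V,T)$ their lapse, so that $\dd s=-T^\flat/N_0$. Every translation invariant tensor is bounded, together with all its derivatives, for the Riemannian metric $g_+=g+2T^\flat\otimes T^\flat$. The letters $c,C$ denote positive constants that depend only on $(\hM,g,\varphi)$.

Suppose that the graph $\{s=w\}$ of $w\in C^\infty(\Sigma)$ is spacelike, with future unit normal $\nu$ and second fundamental form $\Theta(X,Z)=g(\nabla^g_X\nu,Z)$. Set
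\[
v=-g(T,\nu)\geq1,\qquad N=-g(V,\nu)>0,\qquad \cH[w]=\Tr\Theta-\varphi(\nu).
\]
We regard these as functions on the graph or on $\Sigma$. Norms without subscript, $\nabla$ and $\Delta=\dv\nabla$ refer to the induced metric. The tangential part of $T$ satisfies $|T^\top|^2=v^2-1$. Hence $\nu$ and all unit tangent vectors have $g_+$-norm at most $\sqrt2\,v$. From $X(v)=-g(\nabla^g_XT,\nu)-\Theta(X,T^\top)$ we get
\begin{equation}\label{eq:dv}
|\dd v|\leq\lambda v+Cv^2,
\end{equation}
where $\lambda\leq|\Theta|$ is the operator norm of $\Theta$.

The operator $\cH$ is quasilinear and elliptic, with positive principal coefficients, and it involves only derivatives of $w$. Spacelike hyperplanes are transverse to $V$. So a bound on $v$ bounds $\dd w$ and makes $\cH$ uniformly elliptic. For the equations below, it then bounds all derivatives of $w$ in the interior, by the H\"older gradient estimate and Schauder theory \cite[Chapters 6 and 13]{GT}.

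\begin{lemma}\label{lemma:existence}
For every $\delta\in(0,1]$ there is a smooth function $w_\delta$ with spacelike graph such that $\cH[w_\delta]=\delta w_\delta$ and $|\delta w_\delta|\leq C$.
\end{lemma}

\begin{proof}
We apply the continuity method to
\[
\cH[w]=\delta w+(1-\sigma)\cH[0],\qquad\sigma\in[0,1].
\]
For $\sigma=0$ we have the solution $w=0$. The linearization is elliptic with zeroth-order coefficient $-\delta$, hence invertible. At a maximum of $w$ we have $\cH[w]\leq\cH[0]$, and at a minimum the reverse inequality holds. So $|\delta w|\leq\max|\cH[0]|$. It remains to bound $v$ for fixed $\delta$, which we do as in \cite{Bartnik84}.

The equation gives $|\Tr\Theta|\leq Cv$ and $|\dd\Tr\Theta|\leq C(v^2+v|\Theta|)$. By the Codazzi equation, $\dv\Theta$ obeys the same bound as $\dd\Tr\Theta$. In an orthonormal tangent frame $e_i$,
\[
\Delta v=|\Theta|^2v-(\dv\Theta)(T^\top)-2\sum_i g(\nabla^g_{e_i}T,\Theta e_i)-\sum_ig\big((\nabla^g)^2_{e_i,e_i}T,\nu\big)-\Tr\Theta\;g(\nabla^g_\nu T,\nu).
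\]
Hence $\Delta v\geq|\Theta|^2v-C(v^3+v^2|\Theta|)$. An eigenvalue of $\Theta$ equals $\Tr\Theta$ minus the other $n-1$ eigenvalues. The Cauchy--Schwarz inequality thus gives $\lambda^2\leq n\big((\Tr\Theta)^2+|\Theta|^2-\lambda^2\big)$, so that $\lambda^2\leq\frac n{n+1}|\Theta|^2+Cv^2$. Using \eqref{eq:dv} twice, we find
\[
\Delta\log v\geq\tfrac1{n+1}|\Theta|^2-C(v^2+v|\Theta|)\geq c\,|\dd\log v|^2-Cv^2 .
\]
Since $w$ is the restriction of $s$ to the graph, $|\dd w|^2=(v^2-1)/N_0^2$ and $|\Delta w|\leq Cv^2$. Let $K>0$. At a maximum point of $\log v+Kw$ we have $\dd\log v=-K\dd w$, and therefore
\[
0\geq cK^2(v^2-1)-C(1+K)v^2 .
\]
For $K$ large this forces $v\leq2$ at that point. Hence $v\leq2e^{K(\max w-\min w)}\leq2e^{C/\delta}$ everywhere.
\end{proof}

This bound degenerates as $\delta\to0$. The next one does not.

\begin{lemma}\label{lemma:curvature}
The graphs of the functions $w_\delta$ satisfy $|\Theta|\leq Cv$. Moreover, the corresponding functions $1/v$ form an equicontinuous family on $(\Sigma,h)$.
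\end{lemma}

\begin{proof}
Suppose that $\Lambda_j=\max|\Theta|/v\to\infty$ for a sequence $\delta_j\in(0,1]$. Let the maximum be attained at the point $p_j$ of the graph, and put $v_j=v(p_j)$ and $\kappa_j=|\Theta|(p_j)=\Lambda_jv_j$. By \eqref{eq:dv}, $|\dd(1/v)|\leq2\Lambda_j$ for large $j$. So on the intrinsic ball of radius $1/(4\kappa_j)$ about $p_j$ we have
\begin{equation}\label{eq:ball}
\tfrac23\leq v/v_j\leq2,\qquad |\Theta|/\kappa_j\leq v/v_j .
\end{equation}

\medskip\noindent
\emph{Step 1: boosted and rescaled charts.} Choose an orthonormal basis $E_0,\dots,E_n$ of $T_{p_j}\hM$ with $E_0=\nu$ and with $T$ in the plane of $E_0,E_1$. Then $|E_0|_+,|E_1|_+\leq\sqrt2\,v_j$, while $|E_a|_+=1$ for $a\geq2$ and $|E_0\wedge E_1|_+=1$. Consequently
\begin{equation}\label{eq:bivectors}
|E_a\wedge E_b|_+\leq\sqrt2\,v_j\qquad\text{for all }a,b .
\end{equation}
Set $L_j(y)=\kappa_j^{-1}\sum_ay^aE_a$, $\chi_j=\exp_{p_j}\circ L_j$ and $g_j=\kappa_j^2\chi_j^*g$. The linear maps $L_j$ have norm $O(\Lambda_j^{-1})$ with respect to $g_+$, and the points $p_j$ lie in a compact set modulo translations. Thus $\chi_j$ embeds any given ball of $\R^{n+1}$ once $j$ is large.

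For $\xi\in T_{p_j}\hM$, let $R_j(\xi)$ be the curvature tensor of $g$ at $\exp_{p_j}\xi$, transported radially to $p_j$. The maps $R_j$ are uniformly bounded, with all their derivatives, on a $g_+$-ball of fixed radius. In its radially parallel orthonormal frame, the curvature of $g_j$ has components
\[
\kappa_j^{-2}\,R_j(L_jy)(E_a\wedge E_b,E_c\wedge E_d).
\]
By \eqref{eq:bivectors}, these are $O(\Lambda_j^{-2})$ in $C^\infty_{\mathrm{loc}}$. They determine $g_j$ in the normal coordinates $y$ through the Jacobi equation along rays. Hence $g_j$ converges in $C^\infty_{\mathrm{loc}}$ to the Minkowski metric.

Since $L_j=O(\Lambda_j^{-1})$ and $|\delta_js(p_j)|\leq C$, both $\chi_j^*\varphi$ and $\kappa_j^{-1}\delta_j\,s\circ\chi_j$ tend to zero in $C^\infty_{\mathrm{loc}}$. The one-forms $\ell_j=-\Lambda_j\chi_j^*T^\flat$ have bounded coefficients whose derivatives tend to zero. Along a subsequence they converge to a constant one-form $\ell$.

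\medskip\noindent
\emph{Step 2: the limit hypersurface.} In the chart $\chi_j$, the hypersurface passes through the origin and is tangent there to $\{y^0=0\}$. Let $\nu_j$ and $\Theta_j$ be its unit normal and second fundamental form for $g_j$. Then
\[
\Tr\Theta_j=(\chi_j^*\varphi)(\nu_j)+\kappa_j^{-1}\delta_j\,s\circ\chi_j,\qquad \ell_j(\nu_j)=v/v_j,\qquad |\Theta_j|=|\Theta|/\kappa_j .
\]
By \eqref{eq:ball}, $|\Theta_j|\leq2$ on the intrinsic ball of radius $1/4$. Integrate $\nabla^{g_j}_X\nu_j=\Theta_jX$ along curves from the origin. This shows that near the origin the hypersurface is a graph over a ball in $\{y^0=0\}$ of radius independent of $j$, with gradient at most $1/2$ and bounded Hessian. By Schauder estimates, a subsequence converges smoothly on a smaller ball. The limit is a connected spacelike hypersurface of Minkowski space with $\Tr\Theta=0$. The function $\rho=\ell(\nu)$ is positive on it, $|\Theta|\leq\rho$, and $|\Theta|=\rho=1$ at the origin.

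\medskip\noindent
\emph{Step 3: the contradiction.} On a maximal hypersurface of Minkowski space we have $\Delta\nu=|\Theta|^2\nu$ and the Simons identity $\Delta\Theta=|\Theta|^2\Theta$ \cite{CY}. The tensor $B=\Theta/\rho$ therefore satisfies $\dv(\rho^2\nabla B)=\rho\,\Delta\Theta-\Theta\,\Delta\rho=0$, and so
\[
\dv\big(\rho^2\nabla|B|^2\big)=2\rho^2|\nabla B|^2 .
\]
Since $|B|$ has an interior maximum, the strong maximum principle gives $|B|\equiv1$ and $\nabla B=0$. The Codazzi equation for $\Theta=\rho B$ now reads $X(\rho)BZ=Z(\rho)BX$. A nonzero trace-free symmetric tensor has rank at least two, so $\dd\rho=0$. This contradicts $\Delta\rho=|\Theta|^2\rho>0$, and the first claim is proved.

By \eqref{eq:dv} we now have $|\dd(1/v)|\leq C$. Fix $A>1$. Where $v\leq A$, the induced metric is at most $C_A\,h$, with $C_A$ independent of $\delta$. So the functions $\max(1/v,1/A)$ are uniformly Lipschitz on $(\Sigma,h)$. They differ from $1/v$ by at most $1/A$, which gives equicontinuity.
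\end{proof}

\subsection{The splitting theorem}

\begin{thm}\label{thm:splitting}
Let $(M,g)$ be a spacetime with a compact Cauchy hypersurface $\Sigma$ and a nowhere vanishing causal Killing vector field $V$. Let $\varphi$ be a one-form such that $\cL_V\varphi=0$ and $\Ric_\varphi(Z,Z)\geq0$ for all timelike $Z$. Then the Killing development $\hM\supset M$ is isometric to $(\R\times\Sigma,-\dd t^2+q)$ for a Riemannian metric $q$ on $\Sigma$, and $\Ric_\varphi(\partial_t,\partial_t)=0$.
\end{thm}

\begin{proof}
We may assume that $V$ is future-directed. By Lemma \ref{lemma:development}, $M$ is an open subset of $\hM$. The form $\varphi$ and the curvature inequality extend to $\hM$ by translation invariance.

\medskip\noindent
\emph{Step 1: the equation for the lapse.} Along the graph of $w_\delta$ write $V=N\nu+V^\top$. Under the normal variation $N\nu$, the normal varies by $\nabla N$ and $\Tr\Theta$ varies by $\Delta N-(|\Theta|^2+\Ric^g(\nu,\nu))N$. The flow of $V$ preserves $g$ and $\varphi$, so it does not change $\cH$. Therefore
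\[
0=\Delta N-\varphi(\nabla N)-\big(|\Theta|^2+\Ric_\varphi(\nu,\nu)\big)N+V^\top(\cH).
\]
On the graph $\cH=\delta s$, and $V^\top(s)=1-N\nu(s)=1-Nv/N_0$. Thus
\begin{equation}\label{eq:lapse}
\Delta N-\varphi(\nabla N)=\big(|\Theta|^2+\Ric_\varphi(\nu,\nu)\big)N+\delta\Big(\frac{Nv}{N_0}-1\Big).
\end{equation}
Let $x_\delta$ be a maximum point of $N$. Equation \eqref{eq:lapse} and the curvature assumption give $Nv\leq N_0$ at $x_\delta$. At a critical point of $w_\delta$ we have $\nu=T$, so $N(x_\delta)\geq\min N_0$. Hence
\begin{equation}\label{eq:point}
v(x_\delta)\leq\max N_0/\min N_0 .
\end{equation}

\medskip\noindent
\emph{Step 2: a limit on an open set.} By Lemma \ref{lemma:curvature}, there is a sequence $\delta_j\to0$ along which $x_{\delta_j}$ converges to a point $x_\infty$ and $1/v$ converges uniformly to a continuous function $\zeta\geq0$ on $\Sigma$. By \eqref{eq:point}, $\zeta(x_\infty)>0$. Let $\Omega$ be the component of $\{\zeta>0\}$ that contains $x_\infty$. The functions $v$ are locally uniformly bounded on $\Omega$. After passing to a subsequence, $w_{\delta_j}-w_{\delta_j}(x_\infty)$ therefore converges in $C^\infty_{\mathrm{loc}}(\Omega)$ to a function $w$, whose graph is spacelike with $v=1/\zeta$.

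On this graph \eqref{eq:lapse} holds with $\delta=0$, and $N$ attains its maximum at $x_\infty$. By the strong maximum principle $N$ is constant, and so
\[
\Theta=0,\qquad\Ric_\varphi(\nu,\nu)=0 .
\]
Extend $\nu$ to $\R\times\Omega$ by translation. Then $\nu^\flat=-\dd t$, where $t=N(s-w)$. A gradient of constant length is geodesic, and the level sets of $t$ are totally geodesic. Hence $\nu$ is parallel on $\R\times\Omega$.

\medskip\noindent
\emph{Step 3: the limit is global.} Suppose that $\Omega\neq\Sigma$. Choose a smooth path $\gamma\colon[0,1]\to\{0\}\times\Sigma$ with $\gamma([0,1))\subset\Omega$ and $\gamma(1)\notin\Omega$. Then $\zeta(\gamma(1))=0$. On $[0,1)$, the field $\nu\circ\gamma$ agrees with the parallel transport of $\nu(\gamma(0))$, which is defined on all of $[0,1]$. So $1/\zeta=-g(T,\nu)$ is bounded along $\gamma([0,1))$, a contradiction.

Thus $\nu$ is a parallel unit timelike vector field on $\hM$. It is complete, being translation invariant. Its flow identifies $\hM$ with the metric product of $\R$ and the graph $\{t=0\}\simeq\Sigma$, with $\nu=\partial_t$.
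\end{proof}

\section{The supersymmetric Neveu-Schwarz system in arbitrary dimension}

In this section we apply the previous results to supergravity. A \emph{configuration} is a triple $(g,H,\varphi)$ consisting of a Lorentzian metric, a closed three-form and a closed one-form. In \cite{Shahbazi}, $H$ and $\varphi$ are the curvatures of a curving on a bundle gerbe and of a circle-valued dilaton. We will not need their periods to be integral. A configuration is a \emph{Neveu-Schwarz solution} if
\begin{equation}\label{eq:NS}
\Ric^g+\nabla^g\varphi=\tfrac12H\circ H,\qquad \nabla^{g*}H+\iota_\varphi H=0,\qquad \nabla^{g*}\varphi+|\varphi|^2_g=|H|^2_g,
\end{equation}
where $(H\circ H)(X,Z)=\langle\iota_XH,\iota_ZH\rangle_g$ and $\nabla^{g*}$ is the codifferential. It is \emph{supersymmetric} if it is equipped with a spinor $\varepsilon\neq0$ that solves the gravitino and dilatino equations
\begin{equation}\label{eq:KSE}
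\nabla^H\varepsilon=0,\qquad\varphi\cdot\varepsilon=H\cdot\varepsilon .
\end{equation}

\subsection{The supersymmetric Cauchy problem}

Let $(h,\psi)$ be an initial datum, and let $H_\Sigma\in\Omega^3(\Sigma)$ and $\varphi_\Sigma\in\Omega^1(\Sigma)$ be closed. On the Killing development set
\begin{equation}\label{eq:fields}
H=\dd s\wedge F+H_\Sigma,\qquad\varphi=\varphi_\Sigma .
\end{equation}
Let $\cK$ be the space of spinor fields $\chi$ along $\Sigma$ that satisfy the \emph{constraint equations}
\[
\nabla^H_X\chi=0\quad\text{for all }X\in T\Sigma,\qquad\varphi\cdot\chi=H\cdot\chi .
\]

\begin{thm}\label{thm:susy}
The tuple $(h,\psi,H_\Sigma,\varphi_\Sigma)$ is induced on a Cauchy hypersurface by a supersymmetric configuration if and only if $F^j\cdot\psi\in\cK$ for $0\leq j\leq\rk S$, where $F^j$ is the Clifford power. If $V$ is null, in particular for Majorana--Weyl spinors in ten dimensions, this is equivalent to $\psi\in\cK$, and it implies $F\cdot\psi=0$. Every such configuration is an open subset of the one defined on $\cD(\Sigma)$ by \eqref{eq:metric}, \eqref{eq:spinor} and \eqref{eq:fields}.
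\end{thm}

\begin{proof}
Consider a supersymmetric configuration inducing the data. By Theorem \ref{thm:cauchy}, $g$ and $\varepsilon$ are given by \eqref{eq:metric} and \eqref{eq:spinor}. Pairing the dilatino equation with $\varepsilon$ and using \eqref{eq:reality} gives $\varphi(V)=0$. The forms $\varphi$ and $H-\dd s\wedge F$ are thus closed and annihilated by $\iota_V$. So they are pulled back from $\Sigma$, which proves \eqref{eq:fields} and the last claim. Since $g$, $H$ and $\varphi$ are independent of $s$, differentiating \eqref{eq:KSE} repeatedly at $s=0$ gives $F^j\cdot\psi\in\cK$ for all $j$.

Conversely, suppose this holds for $j\leq\rk S$. Since $\dim\cK\leq\rk S$, these spinors satisfy a linear relation with constant coefficients. Their span is therefore invariant under multiplication by $F$, so $\varepsilon(s,\cdot)\in\cK$ for every $s$. Together with \eqref{eq:alongV}, this gives \eqref{eq:KSE} on $\hM$.

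Finally, let $V$ be null and $\psi\in\cK$. We have $V\cdot\psi=0$, $V\cdot\varphi+\varphi\cdot V=0$ and $V\cdot H+H\cdot V=2\iota_VH=2F$. Hence $0=V\cdot(H-\varphi)\cdot\psi=2F\cdot\psi$.
\end{proof}

\begin{remark}
If $H_\Sigma$ is the curvature of a curving $b$, then $H$ is the curvature of the curving $b-\dd s\wedge Y^\flat$ on the pull-back gerbe. A circle-valued dilaton extends by pull-back. Since $g$, $H$ and $\varphi$ are independent of $s$, they solve \eqref{eq:NS} as soon as they do so at the points of $\Sigma$.
\end{remark}

\subsection{Compact rigidity}

A Riemannian metric $q$, a closed three-form $H$ and a function $f$ form a \emph{steady gradient generalized Ricci soliton} if $(q,H,\dd f)$ satisfies the first two equations in \eqref{eq:NS}. The following result contains Theorem \ref{thm:B}.

\begin{thm}\label{thm:rigidity}
Let $(g,H,\varphi)$ be a Neveu-Schwarz solution on a spacetime $M$ with a compact Cauchy hypersurface $\Sigma$. Suppose that there is a nonzero $\nabla^H$-parallel spinor or, more generally, a nowhere vanishing causal vector field that preserves $g$, $H$ and $\varphi$. Then the solution is an open subset of a solution on $\R\times\Sigma$ with
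\[
g=-\dd t^2+q,\qquad H\in\Omega^3(\Sigma),\qquad\varphi=\varphi_0+\dd f,\qquad f\in C^\infty(\Sigma).
\]
Here $(q,H,f)$ is a steady gradient generalized Ricci soliton, $\varphi_0$ is parallel, $\iota_{\varphi_0}H=0$, and
\begin{equation}\label{eq:balance}
|\varphi_0|_g^2\int_\Sigma e^{-f}\,\mathrm{vol}_q=\int_\Sigma|H|_q^2\,e^{-f}\,\mathrm{vol}_q .
\end{equation}
In particular, $H\not\equiv0$ if and only if $|\varphi_0|^2_g>0$. If $H\equiv0$, then $q$ is Ricci-flat and $\varphi=\varphi_0$. This is the case whenever $\dim M\leq4$. It is also the case whenever $\varphi$ is exact, and then $\varphi=0$.
\end{thm}

\begin{proof}
\emph{Step 1: the Dirac current preserves the solution.} Let $V$ be the current of a $\nabla^H$-parallel spinor. By \eqref{eq:killing} and $\dd H=0$, it preserves $g$ and $H$. Put $\eta=\cL_V\varphi=\dd(\varphi(V))$. Applying $\cL_V$ to the first two equations in \eqref{eq:NS} gives $\nabla^g\eta=0$ and $\iota_\eta H=0$. Thus $\Ric^g(\eta,\cdot)=0$, and the first equation yields $\nabla^g_\eta\varphi=0$. Also $\nabla^g_\eta V=\nabla^H_\eta V=0$. Hence $|\eta|_g^2=\eta^\sharp(\varphi(V))=0$. At a critical point of $\varphi(V)|_\Sigma$, the form $\eta$ is normal to $\Sigma$, so it must vanish there. Being parallel, it vanishes everywhere.

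\medskip\noindent
\emph{Step 2: the splitting.} The solution extends to $\hM$ by translation invariance. For timelike $Z$, the form $\iota_ZH$ lives on the Euclidean space $Z^\perp$, so $\Ric_\varphi(Z,Z)=\frac12|\iota_ZH|^2_g\geq0$. Theorem \ref{thm:splitting} gives $g=-\dd t^2+q$ and $\iota_{\partial_t}H=0$. Since $H$ is closed, it is pulled back from $\Sigma$. Contracting the first equation in \eqref{eq:NS} with $\partial_t$ gives $\nabla^g_{\partial_t}\varphi=0$. As $\varphi$ is closed, $\varphi=a\,\dd t+\varphi_1$ with $a\in\R$ and $\varphi_1$ a closed one-form on $\Sigma$. The triple $(q,H,\varphi_1)$ satisfies the first two equations in \eqref{eq:NS} on $\Sigma$.

\medskip\noindent
\emph{Step 3: the soliton is gradient.} Let $\lambda(q,H)$ be the lowest eigenvalue of $-4\Delta_q+\mathrm{Scal}_q-\frac12|H|^2_q$, with positive $L^2$-normalized eigenfunction $e^{-f/2}$. Its first variation in the direction $(\dot q,\dd\dot b)$ is \cite{OSW}
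\[
\dot\lambda=-\int_\Sigma\Big(\big\langle\Ric^q+\nabla^q\dd f-\tfrac12H\circ H,\dot q\big\rangle+\big\langle\nabla^{q*}H+\iota_{\dd f}H,\dot b\big\rangle\Big)e^{-f}\,\mathrm{vol}_q .
\]
Set $\xi=\varphi_1-\dd f$. By Step 2, the tensors paired with $\dot q$ and $\dot b$ are $-\nabla^q\xi$ and $-\iota_\xi H$. The flow of $\xi$ leaves $\lambda$ unchanged, and for this flow $\dot q=2\nabla^q\xi$ and $\dot b=\iota_\xi H$. Hence
\[
\int_\Sigma\big(2|\nabla^q\xi|^2+|\iota_\xi H|^2\big)e^{-f}\,\mathrm{vol}_q=0 .
\]
So $\varphi_0=a\,\dd t+\xi$ is parallel, $\iota_{\varphi_0}H=0$, and $(q,H,f)$ is a gradient soliton.

\medskip\noindent
\emph{Step 4: the dilaton equation.} Multiplied by $e^{-f}$, the third equation in \eqref{eq:NS} reads
\[
\Delta_qe^{-f}-2\,\xi^\sharp(e^{-f})+|\varphi_0|^2_g\,e^{-f}=|H|_q^2\,e^{-f}.
\]
Integration gives \eqref{eq:balance}. If $H\equiv0$, then $|\varphi_0|^2_g=0$, so $f$ is constant by the maximum principle and $q$ is Ricci-flat. If $H\not\equiv0$, then $|\xi|^2>a^2$, so $\xi\neq0$, and $\iota_\xi H=0$ requires $\dim\Sigma\geq4$. Finally, if $\varphi$ is exact on $M$, it is exact on $\hM$, since both retract onto the original Cauchy hypersurface. Then $\xi$ is exact and parallel, hence zero, and \eqref{eq:balance} forces $a=0$ and $H=0$.
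\end{proof}

\begin{remark}
In four dimensions $q$ is Ricci-flat, hence flat. If the dilatino equation holds, then $\varphi$ is null or zero and is orthogonal to $V$. Both are parallel, so $\varphi$ is a constant multiple of $u$. This recovers the compact rigidity theorem of \cite[Section 4.6]{Shahbazi}.
\end{remark}

\begin{remark}
Theorem \ref{thm:splitting} applies to other theories as well. A Killing spinor of eleven-dimensional supergravity defines a nowhere vanishing causal Killing vector field \cite{GP}. For a unit timelike $Z$, the Einstein equation gives $\Ric^g(Z,Z)=\frac13|\iota_ZG|^2+\frac16|G|_{Z^\perp}|^2$, where $G$ is the four-form flux. Taking $\varphi=0$, we conclude that every supersymmetric solution with a compact Cauchy hypersurface has $G=0$ and is an open subset of a Ricci-flat product $\R\times\Sigma$.
\end{remark}

We close with a compact quotient of the five-brane throat of Callan, Harvey and Strominger \cite{CHS}. It shows that the conditions under which the flux vanishes in Theorem \ref{thm:rigidity} cannot be dropped.

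\begin{example}\label{ep:CHS}
Let $n\geq4$ and $\Sigma=S^3\times S^1\times T^{n-4}$, where $S^3$ is the unit sphere, $S^1=\R/\pi\mathbb{Z}$ has arc-length coordinate $z$, and the torus is flat. On the Lorentzian product $\R\times\Sigma$ take $H=2\,\mathrm{vol}_{S^3}$ and $\varphi=2\,\dd z$. Then $\Ric^g=2g_{S^3}=\frac12H\circ H$ and $|\varphi|_g^2=|H|_g^2=4$, and $H$ and $\varphi$ are parallel with $\iota_\varphi H=0$. So \eqref{eq:NS} holds. The connection $\nabla^H$ has a global parallel frame, which extends an invariant positive orthonormal frame $(e_1,e_2,e_3)$ of $S^3$. Spinors that are constant in this frame are parallel. The dilatino equation reads $\partial_z\cdot e_1\cdot e_2\cdot e_3\cdot\varepsilon=\varepsilon$, and the operator on the left is a trace-free involution. Hence the solution is supersymmetric, has a compact Cauchy hypersurface, and has nonzero flux. The dilaton is $e^{2\mathrm{i}z}$, and multiplying $g$ and $H$ by a suitable constant makes $H$ the curvature of a curving.
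\end{example}

\end{document}
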